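\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\SSi}{\operatorname{SS}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spe}{\operatorname{sp}}
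\newcommand{\mueu}{\mu\mathrm{eu}}
\newcommand{\MH}{\mathbb{MH}^0}
\newcommand{\TK}{\mathrm{TK}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tq}{\widetilde q}
\newcommand{\shk}{\mathscr{K}}
\newcommand{\shg}{\mathscr{G}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\acirc}{\mathbin{\overset{a}{\circ}}}
\newcommand{\atimes}{\mathbin{\overset{a}{\times}}}

\title{Microlocal Euler classes and\\ non-transversal composition of trace kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashiwara and Schapira proved that the microlocal Euler class commutes with the composition of trace kernels whose microsupports are transversal. We replace transversality by an inequality of \L ojasiewicz type on the short chords joining the two microsupports. The inequality involves a weight $w$, which is constant in the transversal case. We prove the composition formula whenever $w$ is integrable at $0$. For every non-integrable $w$, we show that the class of a composition is not determined by the classes of its factors.

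The inequality always holds for subanalytic isotropic microsupports, so that one theorem covers both transversal trace kernels and constructible kernels in arbitrary position. The main tool is a formula for the class of the vanishing cycles of a trace kernel, which needs no hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be an $\R$-constructible sheaf on a real analytic manifold and let $x$ be a point. The inclusion of $x$ is characteristic for $F$ unless $F$ is locally constant near $x$. Yet the index of the stalk $F_x$ can be read on the characteristic cycle of $F$. By Kashiwara's local index formula, it is the local intersection number of this cycle with the graph of $d\rho$, where $\rho$ is the squared distance to $x$ (see \cite[\S9.5]{KS90} and \cite{Sc04}). After the work of Ginsburg \cite{Gi86} in the complex case, Schmid and Vilonen \cite{SV96} used limits of cycles to describe the effect of open embeddings, and hence of characteristic inverse images. Fernandes, Kudomi and Takeuchi \cite{FKT26} have recently obtained such limit formulas for nearby cycles, specialization and microlocalization. All these results depend on constructibility.

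In another direction, Kashiwara and Schapira \cite{KS14} freed the theory from constructibility. A \emph{trace kernel} on a $C^\infty$-manifold $M$ is an object $K$ of $\Db(\cor_{M\times M})$ endowed with morphisms
\[
\cor_{\Delta}\xrightarrow{\ u\ }K\xrightarrow{\ v\ }\omega_{\Delta},
\]
where $\Delta$ is the diagonal. It has a microlocal Euler class $\mueu(K)$ in $H^0_\Lambda(T^*M;\pi^{-1}\omega_M)$, with $\Lambda=\SSi(K)\cap T^*_\Delta(M\times M)$. Constructible sheaves, coherent $\shd$-modules and elliptic pairs all define trace kernels. Let $K_{12}$ and $K_{23}$ be trace kernels on $M_1\times M_2$ and $M_2\times M_3$, with microsupports in closed conic sets $\Lambda_{1122}$ and $\Lambda_{2233}$. The main theorem \cite[Th.~6.3]{KS14} states that the class of their composition is the composition of their classes, provided that
\begin{equation}\label{eq:KS}
\Lambda_{1122}\atimes_{22}\Lambda_{2233}\ \text{ is proper over }\ T^*M_{1133}.
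\end{equation}
Ike \cite{Ik15} extended this theory to Lefschetz classes. Condition \eqref{eq:KS} is the conjunction of a properness condition on the supports and a transversality condition on the microsupports. The latter excludes the local index formula.

In this paper we keep the condition on the supports and determine how far transversality can be relaxed. To simplify, assume here that $\Lambda_{iijj}=\Lambda_{ij}\times\Lambda_{ij}^a$, as for the kernels coming from sheaves or $\shd$-modules. Choose Riemannian metrics. A \emph{chord of length $s$} is a pair
\begin{equation}\label{eq:chord}
(x_1,x_2;\xi_1,-\xi_2)\in\Lambda_{12},\qquad (x_2',x_3;\xi_2',\xi_3)\in\Lambda_{23}
\end{equation}
such that $\xi_2\neq0$ and the unit speed geodesic flow of $M_2$ sends $(x_2;\xi_2)$ to $(x_2';\xi_2')$ in time $s$. Transversality means that, locally, all short chords satisfy $|\xi_2|\le C|(\xi_1,\xi_3)|$. We impose nothing on the chords of length $0$. For small $s>0$ we only ask that, locally on $M_1\times M_2\times M_3$,
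\begin{equation}\label{eq:loj}
|\xi_2|\le w(s)\,|(\xi_1,\xi_3)|,
\end{equation}
where $w$ is a continuous function with $\int_0^1w(s)\,ds<\infty$. Our main result (Theorem~\ref{th:main}, stated for arbitrary microsupports) is that one then has a canonical trace kernel $K_{12}\diamond K_{23}$ and that
\begin{equation}\label{eq:main}
\mueu(K_{12}\diamond K_{23})=\mueu(K_{12})\diamond\mueu(K_{23}).
\end{equation}
On kernels, $\diamond$ is the operation which corresponds to the usual composition of sheaves. On classes, it is a specialization to a normal cone followed by a direct image. Under \eqref{eq:KS}, both reduce to the operations of \cite{KS14}. For subanalytic isotropic sets, \eqref{eq:loj} always holds with $w(s)=Cs^{-\alpha}$ for some $\alpha<1$.

One would like \eqref{eq:main} to hold with no microlocal hypothesis, at least for cohomologically constructible sheaves. This is false, and integrability is the exact threshold. For \emph{every} non-integrable $w$, we construct two such sheaves which satisfy \eqref{eq:loj} and have the same class, but whose compositions with a skyscraper sheaf have different classes (Theorem~\ref{th:sharp}).

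The proof of \eqref{eq:main} has two independent steps. First, for any function $\rho$ on $M$, the function $\rho(x)-\rho(y)$ vanishes on $\Delta$, so that its vanishing cycle functor preserves trace kernels. We compute its effect on classes without any hypothesis (Corollary~\ref{cor:van}). This already proves \eqref{eq:main} for a regularized composition of kernels, under the mere assumption that there are no short chords of positive length with $\xi_1=\xi_3=0$. Second, integrability allows us to identify the regularized composition with $\diamond$.

Several ideas are borrowed. Limits of classes are taken as in \cite[\S3]{SV96}. The absence of short chords is a form of the gap condition of Nadler and Shende \cite{NS20}, used for compositions in \cite{LNS25}; it is also close to the almost ellipticity of \cite{BM90}. Our second step is a commutation of two limits, for which a different microlocal criterion is due to Nadler \cite{Na20}. The reparametrization of a function by the primitive of a weight, and the proof of Proposition~\ref{pro:loj}, are modelled on Kurdyka's approach to the \L ojasiewicz inequality \cite{Ku98}.

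\section{A review of sheaves and trace kernels}

We use the notation of \cite{KS90,KS14}. Manifolds are of class $C^\infty$ and $\cor$ is a non-zero commutative ring of finite global dimension. Tensor products are derived. A sheaf on a closed subset is identified with its direct image. The letter $\pi$ denotes the projection of any vector bundle. For a map $f\colon M\to N$ we have the maps
\[
T^*M\xleftarrow{\ f_d\ }M\times_NT^*N\xrightarrow{\ f_\pi\ }T^*N,
\]
and we set $f_\mu\Lambda=f_\pi f_d^{-1}\Lambda$ and $\widetilde f=f\times f$.

We shall need the following facts, for which we refer to Proposition~5.4.4, Theorem~6.3.1 and Corollary~5.4.19 of \cite{KS90}, respectively.

\begin{lemma}\label{le:SS}
Let $X$ be a manifold and let $F\in\Db(\cor_X)$.
\begin{enumerate}[{\rm(i)}]
\item If $f\colon X\to X'$ is proper on $\Supp F$, then $\SSi(\RR f_*F)\subset f_\mu\SSi(F)$, with equality if $f$ is a closed embedding.
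\item Let $X$ be open in a vector space, let $\ell$ be a non-constant affine function and let $P\subset T^*X$ be a closed conic set which contains $\SSi(F)$ over $\{\ell>0\}$. If $P+\R_{\ge0}d\ell\subset P$, then $\SSi(\RG_{\{\ell>0\}}F)\subset P$. If $P-\R_{\ge0}d\ell\subset P$, then $\SSi(F_{\{\ell>0\}})\subset P$.
\item Let $\psi\colon X\to\R$ be smooth, and proper and bounded below on $\Supp F$. If $d\psi(x)\notin\SSi(F)$ for all $x$, then $\RG(X;F)\simeq0$.
\end{enumerate}
\end{lemma}

\subsubsection*{Classes along a submanifold}
Let $Y$ be a closed submanifold of $X$ and set $E=T^*_YX$. Sato's microlocalization $\mu_YK$ of $K\in\Db(\cor_X)$ is a conic object on $E$. It is supported by $E\cap\SSi(K)$, and its restriction to the zero-section is $\RG_YK\simeq\RR\pi_*\mu_YK$. For $L\in\Db(\cor_Y)$ one has $\mu_YL\simeq\pi^{-1}L$.

We call \emph{factorization along $Y$} a diagram $\cor_Y\xrightarrow{u}K\xrightarrow{v}L$ with $K\in\Db(\cor_X)$ and $L\in\Db(\cor_Y)$. It gives morphisms $\cor_E\to\mu_YK\to\pi^{-1}L$. Let $T\subset E$ be locally closed and let $\Lambda$ be a closed subset of $T$ containing the support of $\mu_YK|_T$. The first morphism is an element of $H^0(T;\mu_YK)\simeq H^0_\Lambda(T;\mu_YK)$. We denote its image under the second one by
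\[
c(K)\in H^0_\Lambda(T;\pi^{-1}L).
\]
This class is compatible with shrinking $T$ and enlarging $\Lambda$.

\begin{lemma}\label{le:c}
The following hold, with supports in any closed set for which both classes are defined.
\begin{enumerate}[{\rm(i)}]
\item If $K\to K'$ is a morphism of factorizations, that is, commutes with $u$ and $v$, then $c(K)=c(K')$.
\item If $f\colon X'\to X$ is transversal to $Y$ and $Y'=f^{-1}Y$, then $c(f^{-1}K)$ is the inverse image of $c(K)$ by $T^*_{Y'}X'\simeq Y'\times_YE\to E$.
\item If $f\colon X\to X'$ is a closed embedding, then $c(f_*K)$ is the inverse image of $c(K)$ by $f_d\colon T^*_{f(Y)}X'\to E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is clear. In (ii), there is a morphism from the inverse image of $\mu_YK$ to $\mu_{Y'}f^{-1}K$ \cite[Prop.~4.3.5]{KS90}. In (iii), there is an isomorphism $f_d^{-1}\mu_YK\simeq\mu_{f(Y)}f_*K$ \cite[Prop.~4.3.4]{KS90}. Both are functorial in $K$ and are the obvious identifications when $K$ is supported by $Y$. Hence they commute with $u$ and $v$.
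\end{proof}

\subsubsection*{Trace kernels}
We identify $T^*M$ with $T^*_\Delta(M\times M)$ by $(x;\xi)\mapsto(x,x;\xi,-\xi)$. For $S\subset T^*(M\times M)$ we set $S_\Delta=S\cap T^*M$, and we write $\MH_\Lambda=H^0_\Lambda(T^*M;\pi^{-1}\omega_M)$. A trace kernel is a factorization along $\Delta$ with $L=\omega_\Delta$. Since $\mu hom(\cor_\Delta,K)\simeq\mu_\Delta K$, its microlocal Euler class is $\mueu(K)=c(K)$.

Let $q\colon M\to N$ be proper on $\pi(\Lambda)$, with $\Lambda$ closed and conic. The morphisms $\RR q_{\pi!}q_d^{-1}\pi^{-1}\omega_M\simeq\pi^{-1}\RR q_!\omega_M\to\pi^{-1}\omega_N$ define the direct image $q_\mu\colon\MH_\Lambda\to\MH_{q_\mu\Lambda}$. If $K$ is a trace kernel and $\tq$ is proper on $\Supp K$, then $\RR\tq_!K$ is a trace kernel by means of
\[
\cor_{\Delta_N}\to\RR\tq_*\cor_{\Delta_M}\to\RR\tq_*K\simeq\RR\tq_!K\to\RR\tq_!\omega_{\Delta_M}\to\omega_{\Delta_N}.
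\]
We need \cite[Prop.~7.3]{KS14} with a slightly better control of the supports.

\begin{lemma}\label{le:direct}
In this situation, assume that $u\in H^0(T^*M;\mu_\Delta K)$ is the image of a class $\tilde u\in H^0_\Lambda(T^*M;\mu_\Delta K)$. Then $\mueu(\RR\tq_!K)=q_\mu(v\tilde u)$, with supports in $q_\mu\Lambda\cup\SSi(\RR\tq_!K)_\Delta$.
\end{lemma}
\begin{proof}
Denote by $u',v'$ the morphisms of the trace kernel $\RR\tq_!K$. By \cite[Prop.~4.3.4]{KS90} there is a morphism $\RR q_{\pi!}q_d^{-1}\mu_\Delta K\to\mu_\Delta\RR\tq_!K$, functorial in $K$, which is the base change isomorphism when $K$ is supported by $\Delta$. It sends $\tilde u$ to a class $\tilde u'$ with support in $q_\mu\Lambda$. Functoriality with respect to $v$ gives $v'\tilde u'=q_\mu(v\tilde u)$. Functoriality with respect to $\RG_\Delta K\to K$ shows that, on the zero-section, this morphism is the natural one $\RR\tq_!\RG_\Delta K\to\RG_\Delta\RR\tq_!K$. Since the global sections of a conic object are computed on the zero-section, $\tilde u'$ is a lift of $u'$. Such a lift becomes unique once the support is enlarged so as to contain $\SSi(\RR\tq_!K)_\Delta$.
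\end{proof}

\section{Specialization of microlocal classes}

Let $E\to Y$ be a vector bundle, $e$ a section, $\Lambda\subset E$ a closed conic subset and $L\in\Db(\cor_Y)$. Consider the map
\[
m\colon E\times(0,\infty)\to E,\qquad m(y;\xi,s)=(y;\xi+e(y)/s).
\]
Let $\widetilde\Lambda$ be the closure of $m^{-1}\Lambda$ in $E\times[0,\infty)$ and set $C_e\Lambda=\widetilde\Lambda\cap\{s=0\}$. This closed conic subset of $E$ is the normal cone of $\Lambda$ along the image of $e$. Since $\xi+e(y)/s\in\Lambda$ is equivalent to $s\xi+e(y)\in\Lambda$, we have
\begin{equation}\label{eq:crit}
\pi(C_e\Lambda)\subset\{y\in Y;\ e(y)\in\Lambda\}.
\end{equation}
For any $G\in\Db(\cor_E)$, the object $G\boxtimes\cor_{[0,\infty)}$ is the derived direct image of its restriction to $\{s>0\}$. Hence, for $O$ open in $E\times[0,\infty)$ and $P$ closed in $O$,
\begin{equation}\label{eq:ext}
H^0_P(O;\pi^{-1}L)\xrightarrow{\ \sim\ }H^0_{P\cap\{s>0\}}(O\cap\{s>0\};\pi^{-1}L).
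\end{equation}

\begin{definition}
Let $\lambda\in H^0_\Lambda(E;\pi^{-1}L)$. By \eqref{eq:ext}, $m^*\lambda$ extends uniquely to a class $\widetilde\lambda$ on $E\times[0,\infty)$ with support in $\widetilde\Lambda$. We set
\[
\spe_e\lambda=\widetilde\lambda|_{s=0}\in H^0_{C_e\Lambda}(E;\pi^{-1}L).
\]
\end{definition}

Now let $\rho\ge0$ be a smooth function on a manifold $M$, let $Z=\rho^{-1}(0)$ and let $\Lambda\subset T^*M$ be closed and conic. Consider the gap condition
\begin{equation}\tag{G}\label{G}
\parbox{0.8\textwidth}{$Z$ has an open neighborhood $W$ such that $d\rho(x)\notin\Lambda$ for all $x\in W\setminus Z$.}
\end{equation}
Set $\Lambda^\rho=C_{d\rho}\Lambda\cap\pi^{-1}Z$. Under \eqref{G}, this set is open and closed in $C_{d\rho}\Lambda$, by \eqref{eq:crit}. Taking the corresponding component of $\spe_{d\rho}$, we get a map
\[
\spe_Z\colon\MH_\Lambda\to\MH_{\Lambda^\rho}.
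\]

\section{Vanishing cycles of trace kernels}

For a smooth function $g\colon X\to\R$, the real vanishing cycle functor is
\[
\phi_gK=(\RG_{\{g\ge0\}}K)_{\{g=0\}}.
\]
It is the identity on the objects supported by $\{g=0\}$. Hence, if $g$ vanishes on a closed submanifold $Y$, it acts on the factorizations along $Y$. In this case $dg$ restricts to a section of $E=T^*_YX$.

\begin{theorem}\label{th:van}
Let $\cor_Y\to K\to L$ be a factorization, let $S$ be a closed conic set containing $\SSi(K)$ and let $g$ vanish on $Y$. Then $\SSi(\phi_gK)\subset C_{dg}S$ and
\[
c(\phi_gK)=\spe_{dg}c(K)\quad\text{in }H^0_{E\cap C_{dg}S}(E;\pi^{-1}L).
\]
\end{theorem}

The estimate of the microsupport is a variant of \cite[Th.~6.4.1]{KS90}. The point here is the equality of the classes.

\begin{proof}
(a) Set $X'=X\times\R_t\times\R_s$ and $Y'=Y\times\{0\}\times\R$, and let $\tau$ be the coordinate dual to $t$. Define
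\begin{gather*}
\gamma\colon X\times(0,\infty)\to X',\qquad\gamma(x,s)=(x,g(x)/s,s),\\
\shk=\RR\gamma_*(K\boxtimes\cor_{(0,\infty)}),\qquad K_0=\shk|_{s=0}\in\Db(\cor_{X\times\R}).
\end{gather*}
Both objects are functorial in $K$. If $K$ is supported by $\{g=0\}$, then $\shk\simeq K\boxtimes\cor_{\{0\}}\boxtimes\cor_{[0,\infty)}$ and $K_0\simeq K\boxtimes\cor_{\{0\}}$. Thus we obtain a factorization along $Y'$,
\[
\cor_{Y'}\to\cor_{Y'\cap\{s\ge0\}}\to\shk\to L\boxtimes\cor_{\{0\}}\boxtimes\cor_{[0,\infty)},
\]
and, by restriction, a factorization $K_0$ along $Y\times\{0\}$.

\smallskip\noindent
(b) For $\varepsilon>0$, let $P_\varepsilon\subset T^*(X\times\R)$ be the closure of the set of $(x,t;\xi,\tau)$ such that $(x;\xi+\tau\,dg(x)/s)\in S$ for some $s\in(0,\varepsilon)$. Over $\{s>0\}$ the map $\gamma$ is a closed embedding, so that $\SSi(\shk)\subset P_\varepsilon\times T^*\R$ over $\{0<s<\varepsilon\}$. By Lemma~\ref{le:SS}(ii), the same estimate holds over $\{s<\varepsilon\}$ for $\shk\simeq\RG_{\{s>0\}}\shk$ and for $\shk_{\{s>0\}}$, hence for $\shk_{\{s=0\}}$. Therefore $\SSi(K_0)\subset P_\varepsilon$. Moreover, by the definition of the normal cone,
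\begin{equation}\label{eq:Peps}
\bigcap_{\varepsilon>0}P_\varepsilon\cap\{\tau>0\}\subset\{(x,t;\xi,\tau);\ (x;\xi)\in C_{dg}S\}.
\end{equation}

\smallskip\noindent
(c) We have $T^*_{Y'}X'=E\times\R_\tau\times\R_s$. Consider $c(\shk)$ on the subset $\{\tau=1,\ s\ge0\}\simeq E\times[0,\infty)$. By (b), it is defined with support in the closed set
\[
m^{-1}(E\cap S)\cup\bigl((E\cap C_{dg}S)\times\{0\}\bigr),
\]
where $m$ is associated with the section $dg$. For $s>0$ and $\tau=1$, the map induced by $\gamma_d$ on the conormal bundles is $(\xi,s)\mapsto(m(\xi,s),s)$. Hence $c(\shk)=m^*c(K)$ on $\{s>0\}$, by Lemma~\ref{le:c}(ii) and (iii). On $\{s=0\}$, the class $c(\shk)$ restricts to $c(K_0)$, by Lemma~\ref{le:c}(ii). By \eqref{eq:ext} we conclude that
\begin{equation}\label{eq:K0}
c(K_0)|_{\tau=1}=\spe_{dg}c(K)\quad\text{in }H^0_{E\cap C_{dg}S}(E;\pi^{-1}L).
\end{equation}

\smallskip\noindent
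(d) Let $F$ be the direct image of $K$ by $x\mapsto(x,g(x))$. By construction, $K_0$ is Sato's specialization of $F$ along $\{t=0\}$. By \cite[Th.~4.2.3]{KS90}, it is conic in $t$ and
\[
K_0|_{t=0}\simeq F|_{t=0},\qquad\RG_{\{t=0\}}K_0\simeq\RG_{\{t=0\}}F.
\]
Apply this to $K_{\{g>0\}}$ in place of $K$. The object $(K_{\{g>0\}})_0$ is conic and vanishes on $\{t\le0\}$, so it has the form $G\boxtimes\cor_{\{t>0\}}$. Similarly, $(\RG_{\{g<0\}}K)_0$ is conic and is annihilated by $\RG_{\{t\ge0\}}$, so it has the form $G'\boxtimes\cor_{\{t\le0\}}$. Both have their microsupport in $\{\tau\le0\}$. Up to a shift, they are the cones of the morphisms of factorizations
\[
K_0\longleftarrow(\RG_{\{g\ge0\}}K)_0\longrightarrow(\phi_gK)_0\simeq\phi_gK\boxtimes\cor_{\{0\}}.
\]
These three objects therefore have the same microsupport on $\{\tau>0\}$. By \eqref{eq:Peps} and Lemma~\ref{le:SS}(i), we get $\SSi(\phi_gK)\subset C_{dg}S$. By Lemma~\ref{le:c}(i) and (iii), we get $c(K_0)|_{\tau=1}=c(\phi_gK)$, and it remains to use \eqref{eq:K0}.
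\end{proof}

\begin{corollary}\label{cor:van}
Let $K$ be any trace kernel on $M$, with $\SSi(K)\subset S$, and let $\rho$ be any smooth function on $M$. Set $g(x,y)=\rho(x)-\rho(y)$. Then $\phi_gK$ is a trace kernel and
\[
\mueu(\phi_gK)=\spe_{d\rho}\mueu(K)\quad\text{in }\MH_{(C_{dg}S)_\Delta}.
\]
\end{corollary}

\section{Restriction to a closed subset}\label{sec:res}

In this section we study the operation on trace kernels which corresponds to the functor $F\mapsto\RR q_!(F_Z)$ on sheaves.

\begin{notation}\label{not:res}
Let $q\colon M\to N$ be a morphism of manifolds and let $\rho\ge0$ be a smooth function on $M$. We set
\begin{gather*}
Z=\rho^{-1}(0),\qquad r=\sqrt\rho,\qquad g(x,y)=\rho(x)-\rho(y),\\
A=Z\times M,\qquad B=M\times Z.
\end{gather*}
Let $K$ be a trace kernel on $M$ and let $S$ be a closed conic set containing $\SSi(K)$. We set
\[
\Lambda=S_\Delta,\qquad S^\rho=C_{dg}S\cap\pi^{-1}(Z\times Z),\qquad S'=\tq_\mu S^\rho.
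\]
\end{notation}

We have $q_\mu\Lambda^\rho\subset q_\mu((S^\rho)_\Delta)\subset S'_\Delta$. If $S=\Lambda\times\Lambda^a$, then $S^\rho\subset\Lambda^\rho\times(\Lambda^\rho)^a$ and these three sets coincide.

We attach to $K$ three objects supported by $Z\times Z$:
\[
K^\flat=(\RG_BK)_A,\qquad K^\rho=(\phi_gK)_{Z\times Z},\qquad K^\sharp=\RG_B(K_A).
\]
Since $B\subset\{g\ge0\}$ and $B\cap\{g=0\}=Z\times Z$, there is a morphism $K^\flat\to\phi_gK$. Since $A\cap\{g\ge0\}=Z\times Z$, we have $(K_A)^\rho\simeq K^\sharp$. We get morphisms, functorial in $K$,
\begin{equation}\label{eq:three}
K^\flat\to K^\rho\to K^\sharp,
\end{equation}
whose composition is the morphism $K^\flat\to(K_A)^\flat\simeq K^\sharp$. The morphisms $u$ and $v$ induce
\[
u^\sharp\colon\cor_\Delta\to\cor_{\Delta_Z}\simeq(\cor_\Delta)^\sharp\to K^\sharp,\qquad
v^\flat\colon K^\flat\to(\omega_\Delta)^\flat\simeq\RG_{\Delta_Z}\omega_\Delta\to\omega_\Delta.
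\]
Assume that
\begin{equation}\tag{P}\label{P}
\tq\text{ is proper on }\pi(S)\cap(Z\times Z).
\end{equation}
Taking direct images, we obtain a diagram which depends on $Z$ but not on $\rho$:
\begin{equation}\label{eq:zigzag}
\cor_{\Delta_N}\longrightarrow\RR\tq_!K^\sharp\longleftarrow\RR\tq_!K^\flat\longrightarrow\omega_{\Delta_N}.
\end{equation}
It defines a trace kernel as soon as the middle arrow is invertible.

A \emph{weight} is a continuous function $w\colon(0,\infty)\to(0,\infty)$. We call it \emph{integrable} if $\int_0^1w(s)\,ds<\infty$. We measure the covectors of $N\times N$ with any Riemannian metric and consider the condition
\begin{equation}\tag{I}\label{I}
\parbox{0.85\textwidth}{for each point of $Z\times Z$, there are a neighborhood $U$ and an integrable weight $w$ with the following property. If $(x,y)\in U$, $x,y\notin Z$, $a,b>0$ and $\zeta\in T^*_{\tq(x,y)}(N\times N)$ satisfy\\[1ex]
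\hspace*{4em}$\tq_d\zeta+(a\,dr(x),-b\,dr(y))\in S$,\\[1ex]
then $a\le w(r(x))|\zeta|$ and $b\le w(r(y))|\zeta|$.}
\end{equation}
Taking $\zeta=0$, we see that \eqref{I} implies \eqref{G}.

\begin{theorem}\label{th:res}
Assume \eqref{P} and \eqref{G}.
\begin{enumerate}[{\rm(a)}]
\item The object $\RR\tq_!K^\rho$ is naturally a trace kernel and
\[
\mueu(\RR\tq_!K^\rho)=q_\mu\spe_Z\mueu(K),
\]
with supports in $S'_\Delta\cup\SSi(\RR\tq_!K^\rho)_\Delta$.
\item Assume \eqref{I}. Then \eqref{eq:three} induces isomorphisms $\RR\tq_!K^\flat\simeq\RR\tq_!K^\rho\simeq\RR\tq_!K^\sharp$. The trace kernel in {\rm(a)} is the one defined by \eqref{eq:zigzag}, and its microsupport is contained in $S'$.
\end{enumerate}
\end{theorem}

The proof of (b) relies on a propagation lemma. Let $(z,s,t;\zeta,\sigma,\tau)$ be the coordinates on $T^*(\R^n\times\R^2)$. For $0<\eta\le1/4$, set
\[
V=\{|z|<\eta,\ |s|<\eta,\ |t|<\eta\},\qquad
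\Xi=\{\sigma>0>\tau,\ 2|\zeta|<\sigma-\tau\}.
\]

\begin{lemma}\label{le:prop}
Let $\shk\in\Db(\cor_V)$ and assume that $\SSi(\shk)$ does not meet $\Xi$ over $\{s>0,\ t>0\}$. Then the stalks at the origin of $\RG_{\{t>0\}}(\shk_{\{s>0\}})$ and $\RG_{\{t>0\}}\RG_{\{s\ge t\}}\shk$ vanish.
\end{lemma}
\begin{proof}
(i) We work on $V^+=V\cap\{t>0\}$. The cone $\Xi$ is open and convex, and its closure contains $ds$ and $-dt$. Its complement is thus stable under the addition of non-negative multiples of $-ds$ and $dt$. By Lemma~\ref{le:SS}(ii) with $\ell=s$, the microsupport of $\shk_{\{s>0\}}$ avoids $\Xi$. By the same lemma with $\ell=t-s$ and a distinguished triangle, so does that of $\RG_{\{s\ge t\}}\shk\simeq\RG_{\{s\ge t\}}(\shk_{\{s>0\}})$. Let $\shg\in\Db(\cor_{V^+})$ be either of these two objects. It vanishes on $\{s\le0\}$. For $0<\delta<\eta$, the microsupport of $\shg_{\{t<\delta\}}$ also avoids $\Xi$, by the same lemma with $\ell=\delta-t$.

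\smallskip\noindent
(ii) For $0<\varepsilon<\eta^2$, set $\Omega_\varepsilon=V^+\cap\{s+|z|^2<\varepsilon\}$ and consider on this set the function
\[
\psi=-\log t-\log(\varepsilon-s-|z|^2).
\]
It is proper and bounded below on $\Omega_\varepsilon\cap\{s\ge0,\ t\le\delta\}$. Since $4|z|<1$, its differential
\[
d\psi=\frac{ds+2\langle z,dz\rangle}{\varepsilon-s-|z|^2}-\frac{dt}{t}
\]
belongs to $\Xi$. By Lemma~\ref{le:SS}(iii), $\RG(\Omega_\varepsilon;\shg_{\{t<\delta\}})\simeq0$. In other words,
\[
H^j(\Omega_\varepsilon\cap\{t\le\delta\};\shg)\simeq H^j(\Omega_\varepsilon\cap\{t=\delta\};\shg)\quad\text{for all }j.
\]
As $\shg$ is supported by $\{s\ge0\}$, the inductive limit of the right-hand side for $\varepsilon\to0$ is $H^j(\shg)_{(0,0,\delta)}=0$. On the other hand, the sets $\{s+|z|^2<\varepsilon,\ t\le\delta\}$ induce a basis of neighborhoods of the origin in $\{s\ge0,\ t\ge0\}$. Hence the inductive limit of the left-hand side for $\varepsilon,\delta\to0$ is the $j$-th cohomology of the stalk in question.
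\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:res}]
(a) Let $W$ be as in \eqref{G}. By Theorem~\ref{th:van} and \eqref{eq:crit},
\begin{equation}\label{eq:suppphi}
\Supp(\phi_gK)\subset\{g=0,\ dg\in S\}.
\end{equation}
Hence $\phi_gK|_\Delta\to K^\rho|_\Delta$ is an isomorphism on $\Delta_W$. The morphism $\phi_gK\to\omega_\Delta$ thus gives a morphism $K^\rho|_\Delta\to\omega_\Delta$ on $\Delta_W$. Its source is supported by the closed set $\Delta_Z$, so it extends uniquely to $\Delta$ and defines $v^\rho\colon K^\rho\to\omega_\Delta$. Let $u^\rho$ be the composition $\cor_\Delta\to\phi_gK\to K^\rho$. Then $K^\rho$ is a trace kernel, and $\phi_gK\to K^\rho$ is a morphism of trace kernels on $W$.

On $T^*W$, the object $\mu_\Delta\phi_gK$ is supported by $(S^\rho)_\Delta$. Its section defined by $u$ is therefore sent to a class
\[
\tilde u\in H^0_{(S^\rho)_\Delta}(T^*W;\mu_\Delta K^\rho)\simeq H^0_{(S^\rho)_\Delta}(T^*M;\mu_\Delta K^\rho).
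\]
This class lifts $u^\rho$, since $\mu_\Delta K^\rho$ is supported over $Z$. By Corollary~\ref{cor:van}, $v^\rho\tilde u=\spe_Z\mueu(K)$. Now apply Lemma~\ref{le:direct}.

\smallskip\noindent
(b)--(i) Let $z_0\in N\times N$ and choose a chart $z$ centered at $z_0$. By \eqref{P}, the set $D=\tq^{-1}(z_0)\cap\pi(S)\cap(Z\times Z)$ is compact. Finite sums and positive multiples of integrable weights are integrable. Hence \eqref{I} holds with a single weight $w$, and with the Euclidean norm of the chart, on a relatively compact open neighborhood $U$ of $D$ such that $\tq(\overline U)$ lies in the chart. Enlarging $w$, we may assume that it is smooth. Set
\[
\theta(s)=\int_0^sw,\qquad h(x,y)=\bigl(\tq(x,y),\theta(r(x)),\theta(r(y))\bigr).
\]
This is where integrability is used. The map $h$ is continuous on $\overline U$, it is smooth where $x,y\notin Z$, and $h^{-1}(0)\cap\pi(S)=D$. Choose $\eta$ so small that $V$ does not meet the compact set $h(\partial U\cap\pi(S))$. Then $h\colon U\cap h^{-1}V\to V$ is proper on $\pi(S)$. Let $\shk\in\Db(\cor_V)$ be the direct image of $K$ by this map.

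Let $(\zeta,\sigma,\tau)\in\SSi(\shk)$ lie over $\{s>0,\ t>0\}$, with $\sigma>0>\tau$. By Lemma~\ref{le:SS}(i), we may apply \eqref{I} at some point $(x,y)$ with $a=\sigma w(r(x))$ and $b=-\tau w(r(y))$. We find $\sigma\le|\zeta|$ and $-\tau\le|\zeta|$. Thus $\shk$ satisfies the hypothesis of Lemma~\ref{le:prop}.

\smallskip\noindent
(b)--(ii) The inverse images by $h$ of $\{s\le0\}$, $\{t\le0\}$ and $\{s\ge t\}$ are $A$, $B$ and $\{g\ge0\}$. By proper base change, the stalk at $z_0$ of the direct image of \eqref{eq:three} is the stalk at the origin of
\[
\RG_{\{t\le0\}}\shk,\qquad\RG_{\{s\ge t\}}\shk,\qquad\RG_{\{t\le0\}}(\shk_{\{s\le0\}}),
\]
with the natural morphisms; recall that $\shk$ is supported by $\{s\ge0,\ t\ge0\}$. The cone of the morphism from the first stalk to the second one is $(\RG_{\{t>0\}}\RG_{\{s\ge t\}}\shk)_0$. The cone of the morphism from the first to the third is
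\[
\bigl(\RG_{\{t\le0\}}(\shk_{\{s>0\}})\bigr)_0[1]\simeq\bigl(\RG_{\{t>0\}}(\shk_{\{s>0\}})\bigr)_0,
\]
because $\shk_{\{s>0\}}$ vanishes at the origin. Both cones are zero by Lemma~\ref{le:prop}. This proves the two isomorphisms.

\smallskip\noindent
(b)--(iii) By functoriality with respect to $u$, the composition of $u^\rho$ with $K^\rho\to K^\sharp$ is $u^\sharp$. By functoriality with respect to $v$, the composition $K^\flat\to\phi_gK\to\omega_\Delta$ is $v^\flat$. Restricting to $\Delta_W$, we see that $K^\flat\to K^\rho\xrightarrow{v^\rho}\omega_\Delta$ is also $v^\flat$. Hence the two structures of trace kernel agree.

Finally, if $g(x,y)=0$ and $(x,y)\notin Z\times Z$, then $r(x)=r(y)>0$. By \eqref{eq:suppphi} and \eqref{I} with $\zeta=0$, we have $\phi_gK\simeq K^\rho$ in a neighborhood of $Z\times Z$. Therefore $\SSi(K^\rho)\subset S^\rho$, and $\SSi(\RR\tq_!K^\rho)\subset S'$.
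\end{proof}

\section{Composition of trace kernels}

\begin{notation}\label{not:comp}
Let $M_1,M_2,M_3$ be manifolds. We write $M_{12}=M_1\times M_2$, and so on. Let $K_{ij}$ ($ij=12,23$) be a trace kernel on $M_{ij}$ whose microsupport is contained in a closed conic set $\Lambda_{iijj}$, and let $\Lambda_{ij}=(\Lambda_{iijj})_\Delta$. Fix a Riemannian metric on $M_2$ and a smooth function $\rho$ on $M_{22}$ which is the squared distance near the diagonal and is positive off the diagonal. We use Notation~\ref{not:res} with
\begin{gather*}
M=M_{1223},\qquad N=M_{13},\qquad Z=M_{123},\\
K=K_{12}\boxtimes K_{23},\qquad S=\Lambda_{1122}\times\Lambda_{2233},
\end{gather*}
the map $q$ being the projection. Thus $\Lambda=\Lambda_{12}\times\Lambda_{23}$.
\end{notation}

We define the composition and the regularized composition of the kernels by
\[
K_{12}\diamond K_{23}=\RR\tq_!K^\flat,\qquad K_{12}\diamond_\rho K_{23}=\RR\tq_!K^\rho.
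\]
The first one does not involve the metric. If $q$ is proper on $\pi(\Lambda)\cap Z$ and \eqref{G} holds, we set $\Lambda_{12}\diamond\Lambda_{23}=q_\mu\Lambda^\rho$ and, for $\lambda_{ij}\in\MH_{\Lambda_{ij}}$,
\[
\lambda_{12}\diamond\lambda_{23}=q_\mu\spe_Z(\lambda_{12}\boxtimes\lambda_{23})\in\MH_{\Lambda_{12}\diamond\Lambda_{23}}.
\]

\begin{theorem}\label{th:main}
Assume \eqref{P}.
\begin{enumerate}[{\rm(a)}]
\item If \eqref{I} holds, then the middle arrow of \eqref{eq:zigzag} is invertible, so that $K_{12}\diamond K_{23}$ is canonically a trace kernel on $M_{13}$. Its microsupport is contained in $S'$ and
\[
\mueu(K_{12}\diamond K_{23})=\mueu(K_{12})\diamond\mueu(K_{23})\quad\text{in }\MH_{S'_\Delta}.
\]
Moreover $K_{12}\diamond K_{23}\simeq K_{12}\diamond_\rho K_{23}$.
\item If only \eqref{G} holds, then $K_{12}\diamond_\rho K_{23}$ is a trace kernel on $M_{13}$ and
\[
\mueu(K_{12}\diamond_\rho K_{23})=\mueu(K_{12})\diamond\mueu(K_{23}),
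\]
with supports in $S'_\Delta\cup\SSi(K_{12}\diamond_\rho K_{23})_\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Prop.~7.1]{KS14}, $K$ is a trace kernel and $\mueu(K)=\mueu(K_{12})\boxtimes\mueu(K_{23})$ in $\MH_\Lambda$. Apply Theorem~\ref{th:res}.
\end{proof}

Note that \eqref{G} involves only the diagonal parts $\Lambda_{ij}$ of the microsupports, and is the condition that we used to define the right-hand side.

\begin{remark}\label{rem:product}
Assume that $\Lambda_{iijj}=\Lambda_{ij}\times\Lambda_{ij}^a$. Then $S'_\Delta=\Lambda_{12}\diamond\Lambda_{23}$, and \eqref{P} means that $\pi(\Lambda_{12})\times_{M_2}\pi(\Lambda_{23})$ is proper over $M_{13}$. At a point $x=(x_1,x_2,x_2',x_3)\notin Z$ close to $Z$ we have $dr=(-e,e')$, where $e$ and $e'$ are the unit covectors dual to the velocity of the geodesic from $x_2$ to $x_2'$ at its two ends. Hence the relation $q_d(\xi_1,\xi_3)+a\,dr(x)\in\Lambda$, with $a>0$, describes the chords \eqref{eq:chord} of length $r(x)$ with $|\xi_2|=a$. Applying this to each factor of $M\times M$, we see that \eqref{I} holds if \eqref{eq:loj} holds near each point of $M_{123}$ with an integrable weight.
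\end{remark}

\subsubsection*{The transversal case}
Let us check that Theorem~\ref{th:main}(a) contains \cite[Th.~6.3]{KS14}. Recall that $\Lambda_{12}\atimes_2\Lambda_{23}$ is the intersection of $\Lambda$ with $T^*M_{13}\times T^*_\Delta M_{22}$, and that $\Lambda_{12}\acirc\Lambda_{23}$ is its image in $T^*M_{13}$. By \cite[Th.~4.6, Rem.~4.7]{KS14}, the composition $\lambda_{12}\acirc\lambda_{23}$ is the integral of $\lambda_{12}\boxtimes\lambda_{23}$ along $T^*_\Delta M_{22}\simeq T^*M_2$.

\begin{proposition}\label{pro:transv}
\begin{enumerate}[{\rm(i)}]
\item Assume that $\Lambda_{12}\atimes_2\Lambda_{23}$ is proper over $T^*M_{13}$. Then \eqref{G} holds, $\Lambda_{12}\diamond\Lambda_{23}\subset\Lambda_{12}\acirc\Lambda_{23}$, and $\lambda_{12}\diamond\lambda_{23}=\lambda_{12}\acirc\lambda_{23}$ with supports in the latter set.
\item Assume \eqref{eq:KS}. Then \eqref{P} holds, \eqref{I} holds with constant weights, and $S'\subset\Lambda_{1122}\acirc\Lambda_{2233}$. Moreover $K_{12}\diamond K_{23}$ is the trace kernel $K_{12}\circ(K_{23}\otimes\omega_{M_2}^{\otimes-1})$ of \cite{KS14}, the twist being taken on the second factor of $M_{23}\times M_{23}$.
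\end{enumerate}
\end{proposition}

In \cite{KS14} the twist is on the first factor. One passes from one convention to the other by tensoring $K_{23}$ with $\omega_{M_2}^{\otimes-1}\boxtimes\omega_{M_2}$, which does not change its class \cite[Prop.~5.3]{KS14}.

\begin{proof}
(i)--(a) The hypothesis implies that $q$ is proper on $\pi(\Lambda)\cap Z$ and that $\Lambda\cap T^*_ZM$ lies in the zero-section. The limits of $dr(x)$ at the points of $Z$ are non-zero conormal vectors. By compactness, near each point of $Z$ there is a constant $C$ such that
\begin{equation}\label{eq:nonchar}
\xi+a\,dr(x)\in\Lambda,\ a\ge0\quad\Longrightarrow\quad a\le C|\xi|.
\end{equation}
This gives \eqref{G}. It also shows that $d\rho(x)/s$ stays bounded along any sequence of $m^{-1}\Lambda$ converging to a point of $\Lambda^\rho$. Hence $\Lambda^\rho\subset\Lambda+T^*_ZM$, which proves the inclusion.

\smallskip\noindent
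(i)--(b) For $s>0$, let $\Gamma_s\subset T^*M_{22}$ be the graph of $d\rho/s$, and set $\Gamma_0=T^*_\Delta M_{22}$. The Hessian of $\rho$ is non-degenerate in the normal directions. Hence, over a neighborhood of the diagonal, the $\Gamma_s$ form a smooth family for $s\ge0$, parametrized by the normal deformation of the diagonal. The isomorphism $\pi^{-1}\omega_{M_{22}}|_{\Gamma_s}\simeq\omega_{\Gamma_s}$, given for $s>0$ by the projection, extends uniquely to $s=0$.

Choose an open neighborhood $W$ of $Z$ so small that $q$ is proper on $\overline W\cap\pi(\Lambda)$ and that \eqref{eq:nonchar} holds locally on $\overline W$. Then the part of $\Lambda\cap(T^*N\times\Gamma_s)$, $s\ge0$, lying over $\overline W$ is proper over $T^*N\times[0,\infty)$. The image of the part lying over $\partial W$ is closed and does not meet $\{s=0\}$. Let $O$ be its complement. Integrating $\lambda=\lambda_{12}\boxtimes\lambda_{23}$ along the $\Gamma_s$, over $W$, we get a class with supports on $O$. We get another one by applying $q_\mu$, with the parameter $s$, to the restriction of $\widetilde\lambda$ over $W$. By definition they agree for $s>0$, hence everywhere by \eqref{eq:ext}. At $s=0$ we find that $\lambda_{12}\diamond\lambda_{23}$ is the integral of $\lambda$ along $\Gamma_0$.

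The orientation of $\Gamma_0\simeq T^*M_2$ used here agrees with that of \cite{KS14} up to a sign depending only on $\dim M_2$. To find this sign, take $\cor=\Z$, $M_1=M_3=\pt$, and the classes of a constant sheaf and of a skyscraper sheaf of rank one. Both compositions give $1$, by \cite[Rem.~7.9]{KS14} and by Corollary~\ref{cor:sheaves} below, whose proof does not use the present proposition. So the sign is $+$.

\smallskip\noindent
(ii) The first three assertions are proved as in (i)--(a), with $S$ and $Z\times Z$ in place of $\Lambda$ and $Z$. Let $i\colon Z\to M$ be the embedding, so that $\omega_{Z/M}$ is the inverse image of $\omega_{M_2}^{\otimes-1}$. We have functorial morphisms
\[
(\cor\boxtimes\omega_{Z/M})\otimes\widetilde i^{\,-1}K\to K^\flat\to K^\sharp\to(\omega_{Z/M}^{\otimes-1}\boxtimes\cor)\otimes\widetilde i^{\,!}K,
\]
whose composition is the usual comparison of the two inverse images. After applying $\RR\tq_!$, the extreme terms become the compositions $\circ$ and $*$ of \cite{KS14}. There, $v$ is obtained by applying the first functor to $K\to\omega_\Delta$, and $u$ by applying the last one to $\cor_\Delta\to K$. By \cite[Prop.~5.4.13]{KS90}, all three arrows are isomorphisms for $K$, since $Z\times Z$ is non-characteristic. Since $A$ and $B$ are transversal to $\Delta$, the first arrow is also an isomorphism for $\omega_\Delta$, and the last one for $\cor_\Delta$. By functoriality, the morphisms $u$ and $v$ of \cite{KS14} are those of \eqref{eq:zigzag}.
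\end{proof}

\section{Applications: sheaves and $\shd$-modules}

\subsubsection*{Cohomologically constructible sheaves}
Let $p_1,p_2\colon M\times M\to M$ be the projections. For $F,G\in\Db(\cor_M)$, set $\shh(F,G)=\RR\mathscr{H}om(p_2^{-1}F,p_1^!G)$, so that $\Hom(\cor_\Delta,\shh(F,G))\simeq\Hom(F,G)$. Let $\RD F$ be the Verdier dual of $F$. There is a functorial morphism $\kappa\colon G\boxtimes\RD F\to\shh(F,G)$, which is invertible if $F$ is cohomologically constructible \cite[Prop.~3.4.4]{KS90}. For any $F$, the identity and the evaluation give a diagram
\begin{equation}\label{eq:TK}
\cor_\Delta\longrightarrow\shh(F,F)\xleftarrow{\ \kappa\ }F\boxtimes\RD F\longrightarrow\omega_\Delta.
\end{equation}
Whenever this $\kappa$ is invertible, we get a trace kernel $\TK(F)$ and a class $\mueu(F)=\mueu(\TK(F))$. If $F$ is $\R$-constructible, this class is its characteristic cycle.

\begin{lemma}\label{le:TK}
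In the situation of Section~\ref{sec:res}, let $K=\TK(F)$ with $F$ cohomologically constructible, and assume \eqref{P}. Then the diagram \eqref{eq:zigzag} is isomorphic to the diagram \eqref{eq:TK} of $H=\RR q_!(F_Z)$.
\end{lemma}
\begin{proof}
(i) We have $K_A=F_Z\boxtimes\RD F\simeq\shh(F,F_Z)$, whence $K^\sharp\simeq\shh(F_Z,F_Z)$. The object $\RD F$ is cohomologically constructible with dual $F$, so that $F\boxtimes G\simeq\RR\mathscr{H}om(p_1^{-1}\RD F,p_2^!G)$ for all $G$. Hence $\RG_BK\simeq F\boxtimes\RG_Z\RD F$ and $K^\flat\simeq F_Z\boxtimes\RD(F_Z)$.

By adjunction, $\Hom(K^\flat,K^\sharp)\simeq\Hom(\RG_BK,K_A)$, and the composition \eqref{eq:three} corresponds to $\RG_BK\to K\to K_A$. So does the morphism $\kappa$ of $F_Z$, by the functoriality of $\kappa$ in both variables with respect to $F\to F_Z$. Next, $u^\sharp$ corresponds to an endomorphism of $F_Z$ compatible with $F\to F_Z$, which must be the identity. Finally, $v^\flat$ is a pairing $F_Z\otimes\RD(F_Z)\to\omega_M$ compatible with the evaluation on $F\otimes\RD F$. Since $F\otimes\RD(F_Z)\simeq F_Z\otimes\RD(F_Z)$, it is the evaluation. This proves the lemma when $q$ is the identity.

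\smallskip\noindent
(ii) Since $q$ is proper on $\Supp(F_Z)$, the K\"unneth formula and Verdier duality give $\RR\tq_!(F_Z\boxtimes\RD(F_Z))\simeq H\boxtimes\RD H$ and $\RR\tq_*\shh(F_Z,F_Z)\simeq\shh(H,H)$. These isomorphisms are compatible with $\kappa$, the identity and the evaluation. This is the compatibility which underlies \cite[Prop.~9.4.2]{KS90} and \cite[Rem.~7.9]{KS14}; it involves only adjunction and base change.
\end{proof}

\begin{corollary}\label{cor:sheaves}
Let $F_{ij}\in\Db(\cor_{M_{ij}})$, $ij=12,23$, be cohomologically constructible, with $\SSi(F_{ij})\subset\Lambda_{ij}$. Assume that $\pi(\Lambda_{12})\times_{M_2}\pi(\Lambda_{23})$ is proper over $M_{13}$ and that \eqref{eq:loj} holds locally with integrable weights. Then $\TK(F_{12}\circ F_{23})$ is defined, it is isomorphic to $\TK(F_{12})\diamond\TK(F_{23})$, and
\[
\mueu(F_{12}\circ F_{23})=\mueu(F_{12})\diamond\mueu(F_{23})\quad\text{in }\MH_{\Lambda_{12}\diamond\Lambda_{23}}.
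\]
\end{corollary}
\begin{proof}
By the K\"unneth formula, $F=F_{12}\boxtimes F_{23}$ is cohomologically constructible and $\TK(F)\simeq\TK(F_{12})\boxtimes\TK(F_{23})$. Moreover $F_{12}\circ F_{23}=\RR q_!(F_Z)$. Apply Theorem~\ref{th:main}(a), Remark~\ref{rem:product} and Lemma~\ref{le:TK}.
\end{proof}

\subsubsection*{Subanalytic isotropic microsupports}

\begin{proposition}\label{pro:loj}
Assume that the $M_i$ and the metric of $M_2$ are real analytic, and that $\Lambda_{12}$ and $\Lambda_{23}$ are closed conic subanalytic isotropic sets. Then, near each point of $M_{123}$, the inequality \eqref{eq:loj} holds with $w(s)=Cs^{-\alpha}$ for some $C>0$ and $0\le\alpha<1$.
\end{proposition}
\begin{proof}
We work in analytic charts. Let $D\subset M$ be a small closed ball centered at the given point. For $s>0$, consider the compact set
\[
P_s=\{(x,\zeta);\ x\in D,\ r(x)=s,\ |\zeta|\le1,\ q_d\zeta+dr(x)\in\Lambda\}.
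\]
By Remark~\ref{rem:product} and homogeneity, it is enough to prove that $1\le Cs^{-\alpha}|\zeta|$ on $P_s$ for small $s$, with $C\ge1$ and $0\le\alpha<1$.

The last condition defining $P_s$ may be written $2s\,q_d\zeta+d\rho(x)\in\Lambda$, so the $P_s$ form a bounded subanalytic family. If $P_s$ is empty for all small $s$, we are done. Otherwise it is non-empty for all small $s$. By definable choice (see \cite{DM96}), there is then a bounded subanalytic curve $(x(s),\zeta(s))\in P_s$ such that $|\zeta(s)|$ is the minimum of $|\zeta|$ on $P_s$. For small $s$ it is given by convergent Puiseux series, and $|x'(s)|\le C's^{-\alpha}$ for some $\alpha\in[0,1)$.

The Liouville form vanishes on the isotropic set $\Lambda$, hence on its subanalytic subsets \cite[\S\S8.2--8.3]{KS90}. In particular it vanishes along the curve $q_d\zeta(s)+dr(x(s))$. Since $r(x(s))=s$, this reads
\[
\langle\zeta(s),dq(x'(s))\rangle+1=0,
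\]
and the inequality follows.
\end{proof}

Thus Theorem~\ref{th:main}(a) applies to all trace kernels with microsupports in such sets $\Lambda_{ij}\times\Lambda_{ij}^a$, under the sole condition \eqref{P}. In particular, Corollary~\ref{cor:sheaves} holds for all $\R$-constructible kernels satisfying the condition on the supports. In this special case one recovers a limit formula of the type of \cite{SV96}. If moreover $M_1=M_3=\pt$ and $F_{23}$ is a skyscraper sheaf, it is a form of the local index formula.

\subsubsection*{$\shd$-modules}
Let $\cor=\C$. The trace kernel attached in \cite[\S5]{KS14} to a coherent $\shd$-module has its microsupport in $\Lambda\times\Lambda^a$, where $\Lambda$ is the characteristic variety. So Remark~\ref{rem:product} applies to it. When $M_1=M_3=\pt$, the inequality \eqref{eq:loj} simply says that there are no short chords of positive length.

For example, take on $M_2=\C^n$, $n\ge2$, the module defined by the Euler operator $\sum_jz_j\partial_j$ and the sheaf $\C_{\{0\}}$. The characteristic variety $\{\sum_jz_j\zeta_j=0\}$ is not isotropic. It contains $T^*_0\C^n$, so that \eqref{eq:KS} fails. But a chord of positive length would give a point of this variety with $z\neq0$ and $\zeta$ a non-zero real multiple of $\bar z$, which is impossible. Hence Theorem~\ref{th:main}(a) applies to this pair.

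\section{Optimality of the integrability condition}

In this section $M_1=(0,1)\times\R/\Z$, $M_2=\R$ and $M_3=\pt$, with their flat metrics. We take $F_{23}=\cor_{\{0\}}$ and $\Lambda_{23}=T^*_0\R$, so that the condition on the supports is satisfied. The coordinates on $T^*M_{12}$ are $(y,t,s;\eta,\tau,\sigma)$. Composition with $F_{23}$ is restriction to $\{s=0\}$.

\begin{theorem}\label{th:sharp}
Let $w$ be any non-integrable weight. There exist a closed conic set $\Lambda_{12}\subset T^*M_{12}$, whose projection $\Lambda_1$ to $T^*M_1$ is closed, and cohomologically constructible sheaves $F$ and $F'$ on $M_{12}$ with microsupports in $\Lambda_{12}$, such that
\begin{enumerate}[{\rm(a)}]
\item the pair $(\Lambda_{12},\Lambda_{23})$ satisfies \eqref{eq:loj} with the weight $w$,
\item $\mueu(F)=\mueu(F')$ in $\MH_{\Lambda_{12}}$,
\item $F\circ F_{23}$ and $F'\circ F_{23}$ are $\R$-constructible and have different classes in $\MH_{\Lambda_1}$.
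\end{enumerate}
\end{theorem}

Since $\Lambda_{12}\diamond\Lambda_{23}\subset\Lambda_1$, the formula of Corollary~\ref{cor:sheaves} fails for $F$ or for $F'$, and no other operation on the classes can repair it.

\begin{proof}
(i) Let $G$ be the constant sheaf on $\{(y,t);\ t\in[0,y)+\Z\}$, extended by zero to $M_1$. Its microsupport is contained in
\[
\Lambda_1=M_1\times\bigl(\R_{\ge0}\,dt\cup\R_{\ge0}(dt-dy)\bigr).
\]
Define the closed conic set
\[
\Lambda_{12}=\{(y,t;\eta,\tau)\in\Lambda_1,\ s\ge0,\ \sigma\ge0,\text{ and }\sigma\le w(s)\tau\text{ if }s>0\}.
\]
A chord of length $s>0$ starts from a point of $\Lambda_{12}$ with coordinate $s$ on $M_2$, and $|\xi_2|=\sigma$. This gives (a).

Choose a smooth function $\theta$ on $(0,\infty)$ with $w/2\le\theta'\le w$. As $w$ is not integrable, $\theta(s)\to-\infty$ when $s\to0$. For $0\le a\le1$, consider the diffeomorphism
\[
\Phi_a(y,t,s)=(y,t+a\theta(s),s)
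\]
of $\{s>0\}$. Set $F'=G\boxtimes\cor_{[0,\infty)}$, and let $F$ be the extension by zero of $\Phi_1^{-1}(F'|_{s>0})$. Thus the slices of $F$ are copies of $G$ which turn infinitely many times around the cylinder as $s\to0$. We have
\[
F\circ F_{23}=0,\qquad F'\circ F_{23}=G.
\]
Clearly $\SSi(F')\subset\Lambda_{12}$. Over $\{s>0\}$ we have
\begin{equation}\label{eq:isot}
\SSi(\Phi_a^{-1}F')\subset\{(y,t;\eta,\tau)\in\Lambda_1,\ \sigma=a\theta'(s)\tau\}\subset\Lambda_{12}.
\end{equation}

\smallskip\noindent
(ii) Let us study $F$ near a point $p=(y_0,t_0,0)$. Fix $c\in(y_0,1)$. Let $Q$ be a small open rectangle around $(y_0,t_0)$ on which $y<c$ and $t$ is a real coordinate. As $Q$ shrinks and the integer $n$ tends to $+\infty$, the sets
\[
U_{Q,n}=\bigl(Q\times(-1/n,0]\bigr)\cup\{(y,t)\in Q,\ s>0,\ t+\theta(s)<c-n\}
\]
form a basis of open neighborhoods of $p$. For large $n$, the coordinate $x=t+\theta(s)$ identifies $U_{Q,n}\cap\{s>0\}$ with $Q\times(-\infty,c-n)$. There, $F$ is the locally finite direct sum of the sheaves $\cor_{\{j\le x<j+y\}}$, for the integers $j\le-n$. The support of each summand is proper over $Q$, and its direct image to $Q$ is zero because the fibers are half-open intervals. Hence
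\[
\RG(U_{Q,n}\cap\{s>0\};F)\simeq0,\qquad\RG_c(U_{Q,n};F)\simeq0.
\]
The first vanishing shows that $F\simeq\RG_{\{s>0\}}F$. It follows that $\RG(U_{Q,n};F)\simeq0$ and $\RG_{\{p\}}F\simeq0$. So the conditions of \cite[Def.~3.4.1]{KS90} hold at $p$, all the objects involved being zero. Away from $\{s=0\}$, the sheaf $F$ is locally constructible up to a diffeomorphism. Hence $F$ is cohomologically constructible. Moreover $\SSi(F)\subset\Lambda_1\times\{\sigma\ge0\}$ by \eqref{eq:isot} and Lemma~\ref{le:SS}(ii). Together with \eqref{eq:isot}, this gives $\SSi(F)\subset\Lambda_{12}$.

\smallskip\noindent
(iii) Over $\{s>0\}$, the class $\mueu(\Phi_a^{-1}F')$ is the inverse image of $\mueu(F')$ by the cotangent lift of $\Phi_a$. By \eqref{eq:isot} and the homotopy invariance of relative cohomology, it does not depend on $a$ as a class with support in $\Lambda_{12}$. So $\mueu(F)-\mueu(F')$ comes from a class with support in
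\[
\Lambda_{12}\cap\{s=0\}=\Lambda_1\times[0,\infty).
\]
The Borel--Moore homology of this set vanishes, because of the factor $[0,\infty)$. This proves (b).

\smallskip\noindent
(iv) It remains to show that $\mueu(G)\ne0$ in $\MH_{\Lambda_1}$. On the open set $\Omega=\{\tau>2|\eta|\}$, the set $\Lambda_1$ is the manifold $(0,1)\times\R/\Z\times\R_{>0}\,dt$. Hence
\[
H^0_{\Lambda_1\cap\Omega}(\Omega;\pi^{-1}\omega_{M_1})\simeq H_2^{\mathrm{BM}}\bigl((0,1)\times\R/\Z\times\R_{>0};\cor\bigr)\simeq\cor,
\]
and this module is generated by the fundamental class of $(0,1)\times\{0\}\times\R_{>0}\,dt$. This last set is $\SSi(G)\cap\Omega$. Near $\{t=0\}$, $G$ is the constant sheaf on a closed half-plane, so its characteristic cycle has multiplicity $\pm1$ along this set. Thus $\mueu(G)|_\Omega$ is a generator, and (c) follows.
\end{proof}

\subsubsection*{Final remarks}
In the example above, condition \eqref{G} holds. By Theorem~\ref{th:main}(b), the class of $\TK(F)\diamond_\rho\TK(F_{23})$ is $\mueu(F')\diamond\mueu(F_{23})$, which equals $\mueu(G)$ because $F'$ is $\R$-constructible. Hence this regularized composition is not zero, whereas $\TK(F)\diamond\TK(F_{23})=0$. So the comparison of the two compositions also fails for every non-integrable weight.

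Without \eqref{G}, even the numerical index formula is lost. On $\R$, take $F=\bigoplus_{n\ge1}\cor_{[1/(n+1),1/n)}$ and $F'=\cor_{[0,1)}$. Let $\Lambda$ be the union of the zero-section over $[0,1]$ and of the half-lines $\{\sigma\ge0\}$ over $0$ and over the points $1/n$. The transition maps of the system $\RG((0,1/n);F)$ are zero, and $\RG_c((0,1/n);F)\simeq0$. As in step (ii) above, $F$ is cohomologically constructible and $\SSi(F)\subset\Lambda$. The characteristic cycles of $F$ and $F'$ agree on $\{s>0\}$ by additivity, and step (iii) then gives $\mueu(F)=\mueu(F')$ in $\MH_\Lambda$. Yet the stalks of $F$ and $F'$ at $0$ are $0$ and $\cor$.

\end{document}
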